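\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{-0.01mm}{\normalfont\large\bfseries}}
\makeatother
\newtheorem{example}{Example}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\def\proof{\medskip\noindent{\it Proof --- \ }}
\def\cqfd{\hfill$\Box$\bigskip}
\def\finex{\hfill$\Diamond$}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\kk{{\bf k}}
\def\m{{\bf m}}
\def\n{{\bf n}}
\def\s{{\bf s}}
\def\HH{\widehat H}
\def\DD{{\cal D}}
\def\SG{\mathfrak S}
\def\pr{\mathop{\rm pr}\nolimits}
\def\ord{\mathop{\rm ord}\nolimits}
\def\Res{\mathop{\rm Res}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{\bf Frobenius twists and induced representations\\ of affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

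\begin{document}
\maketitle

\begin{abstract}
We consider induction products of two simple modules of type $A$ affine Hecke
algebras over a field of characteristic $p$. When one of the multi-segments is
divisible by a sufficiently large power of $p$, we prove that the socle is
simple, compute it, and give a criterion of irreducibility. Neither factor is
assumed to be real. We deduce that every imaginary complex module with
invertible intertwining operator gives rise to non-trivial decomposition
numbers in every positive characteristic.
\end{abstract}

\section{Introduction}\label{S1}

Let $\kk$ be an algebraically closed field, $t\in\kk^*$ an element of infinite
order, and $\HH_m$ the affine Hecke algebra of $GL_m$ over $\kk$ with parameter
$t$. Induction attaches to an $\HH_m$-module $M$ and an $\HH_n$-module $M'$ an
$\HH_{m+n}$-module $M\odot M'$. For $\kk=\C$ and $t$ a prime power, this is
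parabolic induction for the general linear groups over a non-Archimedean local
field. It is enough to consider the simple modules $L_\m$ labelled by the
multi-segments $\m$ of $\Z$, and a problem going back to Zelevinsky \cite{Ze} is
to decide when $L_\m\odot L_\n$ is simple.

Over $\C$, the classes of the $L_\m$ form a dual canonical basis. Berenstein and
Zelevinsky \cite{BZ} conjectured that a product of two vectors of this basis is
again a basis vector as soon as they commute, both conditions being understood up
to a power of the quantum parameter. Leclerc, Nazarov and Thibon \cite{LNT} proved
this for flag minors, and so solved the problem for evaluation modules. Leclerc
\cite{Le} then found a simple module $L$ for which $L\odot L$ is reducible, which
refutes the general conjecture. Such modules are called {\em imaginary}, and the
other simple modules {\em real}. Kang, Kashiwara, Kim and Oh \cite{KKKO} showed
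that the expected behaviour is restored if one factor is real: the product has a
simple socle and a simple head, and it is simple if and only if it does not depend
on the order of the factors. Recently Droschl \cite{Dr} computed this socle when
one factor corresponds to a rigid component of Lusztig's nilpotent variety.

We show here that in characteristic $p$ the hypothesis of reality can be replaced
by an arithmetic one. For a power $e$ of $p$, we call $L_{e\m}$ a {\em Frobenius
twist} of $L_\m$, by analogy with the simple modules $L(e\lambda)$ of a reductive
group. Our guiding fact is the following:
\begin{quote}
{\em A high Frobenius twist of an arbitrary simple module behaves like a real
module towards all modules of bounded degree.}
\end{quote}
Fix a finite interval $I\subset\Z$ and put $N=|I|+1$. For $d\ge0$, set
\[
e_0(d)=D(D^2+1)+1,\qquad\mbox{where } D=2N^{d+1}.
\]
Our main result is

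\begin{theorem}\label{MAIN1}
Let $\kk$ be of characteristic $p>0$. Let $\m$ and $\n$ be any multi-segments
supported on $I$, and let $e\ge e_0(\deg\n)$ be a power of $p$.

\smallskip\noindent
{\rm (i)} The modules $L_{e\m}\odot L_\n$ and $L_\n\odot L_{e\m}$ have a simple
socle and a simple head, each occurring once as a composition factor.

\smallskip\noindent
{\rm (ii)} These two modules are simple if and only if they are isomorphic.

\smallskip\noindent
{\rm (iii)} They are simple if and only if $\m$ satisfies a finite system of
homogeneous linear inequalities. This system is determined by the character of
$L_\n$ and does not depend on $e$.
\end{theorem}

The inequalities and the socle are given explicitly in Theorem~\ref{LOOP}. For
several factors we obtain an analogue of \cite[Theorem 2]{LNT}.

\begin{theorem}\label{MAIN2}
Let $\kk$ be of characteristic $p>0$. Let $\m_1,\ldots,\m_r$ be multi-segments
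supported on $I$, and $e_1,\ldots,e_r$ powers of $p$ such that
\[
e_j\ge e_0\bigl(\deg(e_1\m_1+\cdots+e_{j-1}\m_{j-1})\bigr),\qquad(2\le j\le r).
\]
Then $L_{e_1\m_1}\odot\cdots\odot L_{e_r\m_r}$ is simple if and only if
$L_{e_i\m_i}\odot L_{e_j\m_j}$ is simple for all $i<j$. In that case it is
isomorphic to $L_{e_1\m_1+\cdots+e_r\m_r}$.
\end{theorem}

This factorization resembles Steinberg's tensor product theorem \cite{St}, and its
versions for quantum affine algebras at roots of unity \cite{CP2} and for hyper
loop algebras \cite{JM}. Those theorems rest on a Frobenius homomorphism. In our
setting $t$ has infinite order, and we have no such homomorphism at our disposal.

The statement of Theorem~\ref{MAIN1} fails over $\C$ for every $e\ge1$
(Example~\ref{EX2}). Comparing the two situations gives a modular test for
reality.

\begin{theorem}\label{MAIN3}
Let $\m$ be a multi-segment such that, over $\C$, the leading term of the
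intertwining operator $L_\m\odot L_\m\to L_\m\odot L_\m$ is invertible.

\smallskip\noindent
{\rm (i)} If the complex module $L_\m$ is real, then for all but finitely many
primes $p$, all the modules $L_{a\m}$ $(a\ge1)$ remain irreducible modulo $p$.

\smallskip\noindent
{\rm (ii)} If it is imaginary, there is a constant $c$ such that, for every prime
$p$ and every power $e>c$ of $p$, the module $L_{e\m}$ is reducible modulo $p$.

\smallskip\noindent
In particular, for large $p$, the module $L_\m$ is real if and only if $L_{p\m}$
is irreducible modulo $p$.
\end{theorem}

By \cite[Theorem 2.2]{Dr}, the hypothesis holds whenever two generic points of the
component labelled by $\m$ have no extensions. These are the pseudorigid
components of Lapid and Shusterman \cite{LS}. Kleshchev and Ram \cite{KR} had
conjectured that every $L_\m$ is irreducible modulo every prime. Williamson
\cite{Wi} disproved this, and McNamara \cite{Mc} has related examples. Those
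examples come from the study of particular singularities. Theorem~\ref{MAIN3}
produces counterexamples in every characteristic from a single property of a
complex module.

These results have three limitations. They do not settle the irreducibility of a
product of two imaginary modules over $\C$. The bound $e_0$ is crude, whereas
Steinberg's theorem already applies to the first Frobenius twist. Finally, we have
not been able to remove the hypothesis on the intertwining operator from
Theorem~\ref{MAIN3}.

The proofs take place in the quantum loop algebra of ${\mathfrak sl}_N$. A simple
module $V$ is real when the $R$-matrix of $V\otimes V$ is the identity. This idea
is due to Kitanine, Maillet and Terras \cite{KMT}, and it was used in \cite{LNT}
and in \cite{KKKO}. We show that for a Frobenius twist the $R$-matrix is the
identity on all weight spaces close to the highest one, although it may have poles
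further down. A truncated form of the argument of \cite{KKKO} then applies.

Sections~\ref{S2} and \ref{S3} collect what we need about affine Hecke algebras and
quantum loop algebras. Section~\ref{S4} deals with $R$-matrices in arbitrary
characteristic. The results on Frobenius twists for the loop algebra are stated in
Section~\ref{S5} and proved in Section~\ref{S6}. In Section~\ref{S7} we deduce
Theorems~\ref{MAIN1}, \ref{MAIN2} and \ref{MAIN3}.


\section{Representations of affine Hecke algebras}\label{S2}

\subsection{}
We use the notation of \cite[Section 2]{LNT}. The algebra $\HH_m$ is generated by
the finite Hecke algebra $H_m$ and by commuting invertible elements
$y_1,\ldots,y_m$. Since $t$ has infinite order, $H_m$ is semisimple over any $\kk$.
We only consider finite-dimensional modules in which the eigenvalues of the $y_j$
lie in $t^\Z$.

A multi-segment $\m$ is a finite formal sum of intervals of $\Z$, and $\deg\m$ is
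the sum of their cardinalities. It is {\em supported on $I$} if all these intervals
lie in $I$. Each segment defines a one-dimensional module, and we let $M_\m$ be the
induction product of the modules attached to the segments of $\m$. The simple
$H_m$-module labelled by the lengths of these segments occurs once in $M_\m$. The
composition factor containing it is $L_\m$. Every simple module is isomorphic to
exactly one $L_\m$ \cite{Ze,Ro}. The Grothendieck ring is commutative, and both
$\{[M_\m]\}$ and $\{[L_\m]\}$ are bases of it.

\begin{example}\label{EX1}{\rm
Let $\kk=\C$ and $\m=[1,2]+[2,4]+[3]+[4,5]$. This is Leclerc's imaginary module
\cite{Le}. One has (see \cite[3.2]{LM})
\[
L_\m\odot L_\m\simeq L_{2\m}\oplus L_{\m'},\qquad
\m'=[1,2]+[2,3]+[3,4]+[4,5]+[1,4]+[2,5].
\]
The corresponding component is pseudorigid \cite{GS}, so $\m$ satisfies the
hypothesis of Theorem~\ref{MAIN3}.
}\finex
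\end{example}

\subsection{}\label{CHAR}
The {\em character} of a module records, for each $(i_1,\ldots,i_m)\in\Z^m$, the
dimension of the generalized eigenspace of $(y_1,\ldots,y_m)$ with eigenvalue
$(t^{i_1},\ldots,t^{i_m})$. The characters of the $M_\m$ are linearly independent
and do not depend on $\kk$.

Our modules are also modules over a quiver Hecke algebra of type $A$
\cite{BK,Rou}, which is defined over $\Z$. This gives a meaning to reduction modulo
$p$. The complex module $L_\m$ is irreducible modulo $p$ exactly when $L_\m$ has the
same character in characteristics $0$ and $p$. For a given $\m$, this holds for all
but finitely many $p$.


\section{Quantum loop algebras}\label{S3}

The references for this section are \cite{CP1,Da,DF,FM,GT}. They work in
characteristic $0$. For ${\mathfrak sl}_N$, the facts recalled here follow from the
presentation by $L$-operators and its Gauss decomposition \cite{DF}, and their proofs
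only require division by the elements $v^r-v^{-r}$. They are therefore valid over
$\kk$. We never use the generators $h_{i,r}$, whose definition involves a logarithm.

\subsection{}\label{DEFU}
Fix $v\in\kk$ with $v^2=t$. Let $U$ be the quantum loop algebra of
${\mathfrak sl}_N$. It has Chevalley generators $E_i,F_i,K_i^{\pm1}$ $(0\le i<N)$,
with
\begin{equation}\label{CHEV}
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\end{equation}
It also has Drinfeld generators $x^\pm_{i,r}$ $(r\in\Z)$ and $\psi^\pm_{i,\pm r}$
$(r\ge0)$, for $1\le i<N$. The second index defines the {\em loop grading} of $U$.
There is an automorphism $\sigma$ of $U$ which fixes the $\psi^\pm_{i,\pm r}$ and
sends $x^\pm_{i,r}$ to $x^\pm_{i,r\pm1}$.

All $U$-modules are finite-dimensional and of type $1$. On such a module, the series
\[
x_i^+(z)=\sum_{r\ge0}x^+_{i,r}z^r,\qquad
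x_i^-(z)=\sum_{r>0}x^-_{i,r}z^r,\qquad
\psi_i(z)=\sum_{r\ge0}\psi^+_{i,r}z^r
\]
act as rational functions of $z$. A non-zero weight vector is called {\em singular}
if it is killed by all the $x^+_{i,r}$.

The simple modules $V(P)$ are labelled by the families $P=(P_i)$ of polynomials with
constant term $1$. Up to a scalar, $V(P)$ has a single singular vector $u$. It
generates $V(P)$ under the $x^-_{i,r}$, and
\[
\psi_i(z)\,u=\Psi^P_i(z)\,u,\qquad
\Psi_i^P(z)=v^{\deg P_i}\,\frac{P_i(v^{-1}z)}{P_i(vz)} .
\]
The module $V(PQ)$ is the composition factor of $V(P)\otimes V(Q)$ which contains the
highest weight.

In a tensor product $X$ of simple modules, the {\em depth} of a weight vector is the
height of the difference between the highest weight and its weight. We write
$X_{\le j}$ for the span of the vectors of depth at most $j$, and $h(X)$ for the
largest depth occurring in $X$.

\subsection{}
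For $a\in\kk^*$ and $f\in\kk[[x-a]]$, define operators on a module by
\[
x^\pm_{i,a}(f)=-\Res_{z=a}\,f(z)\,x_i^\pm(z)\,\frac{dz}{z}.
\]
They vanish for all but finitely many $a$, and they depend on finitely many Taylor
coefficients of $f$. For all $r\in\Z$ one has
$x^\pm_{i,r}=\sum_a x^\pm_{i,a}(x^{-r})$. Let $(c_{ij})$ be the Cartan matrix and
put
\[
g_{ij}(z,x)=\frac{v^{-c_{ij}}x-z}{x-v^{-c_{ij}}z}.
\]
Drinfeld's relations give (cf.\ \cite{GT})
\begin{eqnarray}
\psi_i(z)\,x^-_{j,a}(f)&=&x^-_{j,a}\bigl(g_{ij}(z,x)f\bigr)\,\psi_i(z),
\label{REL1}\\
\bigl[x^+_{i,a}(f),\,x^-_{j,b}(f')\bigr]&=&
\frac{\delta_{ij}\,\delta_{ab}}{v^{-1}-v}\,
\Res_{z=a}\,f(z)f'(z)\,\psi_i(z)\,\frac{dz}{z}.\label{REL2}
\end{eqnarray}

\subsection{}\label{DEFECT}
Let $\gamma$ be a finite multiset of pairs $(j,a)$ with $1\le j<N$ and $a\in\kk^*$,
and let $|\gamma|$ be its cardinality. Let $X$ be a tensor product of simple modules,
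and $Q$ the product of their labels. We denote by $X_\gamma$ the generalized
eigenspace on which the $\psi_i(z)$ have the eigenvalues
\begin{equation}\label{EIG}
\Psi^Q_i(z)\prod_{(j,a)\in\gamma}g_{ij}(z,a).
\end{equation}
Distinct multisets give distinct eigenvalues, $X=\bigoplus_\gamma X_\gamma$, and
$X_\gamma$ has depth $|\gamma|$. We call $\gamma$ a {\em defect} of $X$ if
$X_\gamma\ne0$. Thus the defects are the monomials of the normalized $q$-character
of $X$.

For a sequence $\s=((i_1,a_1),\ldots,(i_n,a_n))$, put
\[
F_\s\bigl(f_1(x_1)\cdots f_n(x_n)\bigr)=x^-_{i_1,a_1}(f_1)\cdots x^-_{i_n,a_n}(f_n).
\]
This defines $F_\s(f)$ for every power series $f$ in the variables
$\xi_k=x_k-a_k$. We write $\ord f$ for the lowest total degree of a monomial of $f$,
with $\ord0=\infty$. If $X$ is simple, (\ref{REL1}) shows that $X_\gamma$ is spanned
by the vectors $F_\s(f)\,u$, where $\s$ runs over the orderings of $\gamma$.

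Given another label $P$, let $\theta_P(i,a)\in\Z$ be the order of the pole of
$\Psi^P_i$ at $a$, a zero being counted negatively. Set
\[
\theta_P(\gamma)=\sum_{(i,a)\in\gamma}\theta_P(i,a).
\]
This is additive in $\gamma$, and $\theta_{PP'}=\theta_P+\theta_{P'}$.

\subsection{}\label{COPROD}
The coproduct satisfies \cite{Da}
\begin{equation}\label{DELTA}
\begin{array}{rcl}
\Delta\psi_i(z)&=&\psi_i(z)\otimes\psi_i(z)+\cdots,\\[1mm]
\Delta x_i^+(z)&=&x_i^+(z)\otimes1+\psi_i(z)\otimes x_i^+(z)+\cdots,\\[1mm]
\Delta x_i^-(z)&=&1\otimes x_i^-(z)+x_i^-(z)\otimes\psi_i(z)+\cdots,
\end{array}
\end{equation}
where each omitted term increases the depth in the first factor and decreases it in
the second. In particular
\begin{equation}\label{MULT}
\dim(X\otimes Y)_\gamma=\sum_{\gamma'+\gamma''=\gamma}\dim X_{\gamma'}\,\dim Y_{\gamma''}.
\end{equation}

Let $V=V(P)$. Define $\iota:X\to X\otimes V$ by $\iota(w)=w\otimes u$, and let
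$\pr:V\otimes X\to X$ take the component along $u\otimes X$. By (\ref{DELTA}),
$\iota$ commutes with the $x^+_{i,r}$ and $\pr$ commutes with the $x^-_{i,r}$. Both
intertwine the action of $\psi_i(z)$ on the tensor product with the operator
$\Psi_i^P(z)\psi_i(z)$ on $X$, so both preserve defects.

\begin{lemma}\label{GEN}
{\rm (i)} The operators $x^-_{i,r}$ generate $X\otimes V$ from $\iota(X)$.

\noindent{\rm (ii)} Every singular vector $y\in V\otimes X$ satisfies $\pr(y)\ne0$.
\end{lemma}

\proof
For $w'\in V$ of depth $j$ we have
$x_i^-(z)(w\otimes w')\equiv w\otimes x_i^-(z)w'$ modulo $X\otimes V_{\le j}$. This
gives (i) by induction on $j$. For (ii), let $y'$ be the non-zero component of $y$
whose depth $j$ in the first factor is smallest. The component of $x_i^+(z)\,y$ of
depth $j-1$ in the first factor is $(x_i^+(z)\otimes1)\,y'$. It vanishes for all $i$,
and $V$ is simple, so $j=0$.
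\cqfd

\subsection{}\label{DUAL}
Let $X^*$ be the dual of $X$. Let $X^\omega$ be its twist by the involution which
exchanges $E_i$ and $F_i$ and inverts $K_i$. Both operations reverse the order of a
tensor product. The first is contravariant and the second covariant. They permute
the simple modules and preserve $\dim$ and $h$.

Write $V(P)^*=V(P^*)$ and $V(P)^\omega=V(P^\omega)$. The maps $P\mapsto P^*$ and
$P\mapsto P^\omega$ are multiplicative, because $V(PQ)$ is also the composition
factor of $V(P)\otimes V(Q)$ containing the lowest weight.


\section{$R$-matrices in bounded depth}\label{S4}

In this section the characteristic of $\kk$ is arbitrary.

\subsection{}\label{RMAT}
Let $V_\zeta$ be the twist of $V$ by the automorphism which multiplies elements of
loop degree $r$ by $\zeta^r$. For simple modules $X$ and $V$, there is a unique
intertwiner
\[
R_{X,V}(\zeta):X\otimes V_\zeta\longrightarrow V_\zeta\otimes X
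\]
which is rational in $\zeta$ and fixes $u\otimes u$. These operators satisfy the
braid relation, and $R_{X,V}(\zeta)^{-1}=R_{V,X}(\zeta^{-1})$. If $Y$ is a third
simple module and $S$ is a submodule of $X\otimes Y$, then
\begin{equation}\label{NAT}
\bigl(R_{X,V}(\zeta)\otimes1\bigr)\bigl(1\otimes R_{Y,V}(\zeta)\bigr)\,(S\otimes V)
\subset V\otimes S .
\end{equation}
Indeed, $V$ is a subquotient of a tensor product of vector representations. Up to a
scalar, the operator in (\ref{NAT}) is then induced by a product of $L$-operators,
whose entries preserve $S$.

The words {\em pole} and {\em regular} always refer to the point $\zeta=1$. We say
that an operator has a property {\em in depth $\le D$} if its restriction to the
vectors of depth at most $D$ has it. We denote by
$r_{X,V}:X\otimes V\to V\otimes X$ the leading Laurent coefficient of
$R_{X,V}(\zeta)$. It is a non-zero homomorphism.

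\subsection{}
Put
\[
T_{X,V}(\zeta)=\pr\circ R_{X,V}(\zeta)\circ\iota .
\]
In characteristic $0$, this matrix coefficient is known from the factorization of the
universal $R$-matrix (see \cite{FM,FH}). We need a description which avoids
exponentials.

\begin{lemma}\label{TFORM}
Let $X$ and $V=V(P)$ be simple. With the notation of {\rm\ref{DEFECT}},
\[
T_{X,V}(\zeta)\,F_\s(f)\,u=F_\s\Bigl(f\,\prod_{k=1}^n\Psi^P_{i_k}(\zeta x_k)^{-1}\Bigr)\,u .
\]
Hence $T_{X,V}(\zeta)$ preserves $X_\gamma$. Its only eigenvalue there is
$\prod_{(i,a)\in\gamma}\Psi_i^P(\zeta a)^{-1}$, which has a zero of order
$\theta_P(\gamma)$ at $\zeta=1$.
\end{lemma}

\proof
By (\ref{DELTA}), we have in $X\otimes V_\zeta$
\[
x_i^-(z)(w\otimes u)=w\otimes x_i^-(\zeta z)u+\Psi^P_i(\zeta z)\,x_i^-(z)w\otimes u .
\]
For fixed $a$ and generic $\zeta$, the first term has no pole at $z=a$. Taking
residues, we get
$x^-_{i,a}(f)\circ\iota=\iota\circ x^-_{i,a}(f\,\Psi_i^P(\zeta x))$. Since
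$R_{X,V}(\zeta)$ and $\pr$ commute with $x^-_{i,a}(f)$, it follows that
\[
x^-_{i,a}(f)\,T_{X,V}(\zeta)=T_{X,V}(\zeta)\,x^-_{i,a}\bigl(f\,\Psi_i^P(\zeta x)\bigr).
\]
As $T_{X,V}(\zeta)\,u=u$, the formula follows by induction on $n$.
\cqfd

\begin{lemma}\label{POLE}
For every $D\ge0$, the operators $R_{X,V}(\zeta)$ and $T_{X,V}(\zeta)$ have poles of
the same order in depth $\le D$.
\end{lemma}

\proof
Let $\rho$ be the leading coefficient of the restriction of $R_{X,V}(\zeta)$ to
$(X\otimes V)_{\le D}$. It commutes with the $x^\pm_{i,r}$ as long as one stays in
depth $\le D$. By Lemma~\ref{GEN}~(i), the space $\rho(\iota(X_{\le D}))$ is not
zero. It is stable under the $x^+_{i,r}$, so it contains a singular vector. By
Lemma~\ref{GEN}~(ii), $\pr\circ\rho\circ\iota\ne0$.
\cqfd

\subsection{}
We now take $X=V$.

\begin{proposition}\label{SING}
Let $V=V(P)$, and suppose that $R_{V,V}(\zeta)$ is regular in depth $\le D$.

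\noindent{\rm (i)} If $V\otimes V$ has a singular vector of depth $n\le D$, then $V$
has a defect $\gamma$ with $|\gamma|=n$ and $\theta_P(\gamma)=0$.

\noindent{\rm (ii)} If $V$ has no defect with $0<|\gamma|\le D$ and
$\theta_P(\gamma)=0$, then $R_{V,V}(1)$ is the identity in depth $\le D$.
\end{proposition}

\proof
Write $R=R_{V,V}$. In depth $\le D$ we have $R(1)^2=1$.

(i) The singular vectors of depth $n$ span a space stable under the
$\psi^\pm_{i,\pm r}$. Choose a common eigenvector $y$ in it. By Lemma~\ref{GEN}~(ii),
$\pr(y)$ is a non-zero element of some $V_\gamma$ with $|\gamma|=n$. Apply
(\ref{NAT}) to $S=Uy$. The highest weight space of $V\otimes S$ is spanned by
$u\otimes y$, so
\[
\bigl(R(\zeta)\otimes1\bigr)\bigl(1\otimes R(\zeta)\bigr)(y\otimes u)=c(\zeta)\,u\otimes y
\]
for a rational function $c$. The operator on the left is regular and invertible at
$\zeta=1$ in depth $\le D$. Hence $c$ has neither a zero nor a pole at $1$.

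Now take on both sides the component along $u\otimes u\otimes V$. Since $R(\zeta)$
preserves weights and fixes $u\otimes u$, we obtain
$T_{V,V}(\zeta)\pr(y)=c(\zeta)\pr(y)$. By Lemma~\ref{TFORM}, $\theta_P(\gamma)=0$.

(ii) The image of $(V\otimes V)_{\le D}$ under $R(1)-1$ is spanned by weight vectors
of depth between $1$ and $D$, and is stable under the $x^+_{i,r}$. By (i) it contains
no singular vector. So it is zero.
\cqfd

\subsection{}
The next statement is the argument of \cite{KKKO}, with control on the depth.

\begin{proposition}\label{TRUNC}
Let $V$ and $W$ be simple, and $D\ge h(W)+N\dim W$. Suppose that in depth $\le D$ the
operator $R_{V,V}(\zeta)$ is regular and $R_{V,V}(1)$ is the identity. Then every
proper submodule of $W\otimes V$ lies in the kernel of $r_{W,V}$.
\end{proposition}

\proof
Write $r=r_{W,V}$ and $d=\dim W$. Let $S\subset W\otimes V$ be a submodule with
$r(S)\ne0$. Choose a weight vector $y\in S$ such that $r(y)$ is singular. Then
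$w=\pr(r(y))$ is a non-zero vector of $W$, so $y$ has depth at most $h(W)$.

Let $w'\in V_{\le Nd}$. Then $y\otimes w'$ lies in depth $\le D$. Apply (\ref{NAT}) to
this vector, with $X=W$ and $Y=V$. Multiply by $(\zeta-1)^s$, where $s$ is the order
of the pole of $R_{W,V}$, and put $\zeta=1$. We obtain
$r(y)\otimes w'\in V\otimes S$. Therefore $w\otimes V_{\le Nd}\subset S$.

For $0\le j\le d$, put
\[
W_j=\{w''\in W\ |\ w''\otimes V_{\le Nj}\subset S\}.
\]
These spaces are stable under the $K_i$, and
$0\ne W_d\subset W_{d-1}\subset\cdots\subset W_0$. A Chevalley generator changes the
depth by less than $N$. So, by (\ref{CHEV}), it maps $W_j$ into $W_{j-1}$. The chain
has $d+1$ non-zero terms, hence two consecutive ones are equal. That term is a
submodule of $W$, so it equals $W$. Thus $W_0=W$, that is, $\iota(W)\subset S$. By
Lemma~\ref{GEN}~(i), $S=W\otimes V$.
\cqfd


\section{The Berenstein-Zelevinsky property for Frobenius twists}\label{S5}

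In this section and the next, $\kk$ has characteristic $p>0$ and $e$ is a power
of $p$.

\subsection{}
The characteristic enters through the following result. Its bound does not involve
$P$.

\begin{proposition}\label{FROB}
Let $V=V(P^e)$, and let $D\ge1$ satisfy $D(D^2+1)<e$.

\noindent{\rm (i)} Every defect $\gamma$ of $V$ with $0<|\gamma|\le D$ satisfies
$\theta_P(\gamma)>0$.

\noindent{\rm (ii)} In depth $\le D$, the operator $R_{V,V}(\zeta)$ is regular and
$R_{V,V}(1)$ is the identity.
\end{proposition}

\subsection{}
From this we shall deduce

\begin{theorem}\label{LOOP}
Let $W=V(Q)$, and suppose that $e>D(D^2+1)$ for some $D\ge h(W)+N\dim W$. Let $P$ be
arbitrary and $V=V(P^e)$.

\noindent{\rm (i)} The modules $V\otimes W$ and $W\otimes V$ have a simple socle and
a simple head, each of multiplicity one.

\noindent{\rm (ii)} Among the defects of $W$ at which $\theta_P$ is minimal, there is
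a unique one $\gamma_0$ of smallest cardinality. The socle of $V\otimes W$ is
isomorphic to the head of $W\otimes V$. On its highest weight vector, $\psi_i(z)$
acts by
\[
\Psi_i^P(z)^e\,\Psi_i^Q(z)\prod_{(j,a)\in\gamma_0}g_{ij}(z,a).
\]

\noindent{\rm (iii)} The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $V\otimes W$ is simple;
\item[\rm(b)] $V\otimes W\simeq W\otimes V$;
\item[\rm(c)] $\theta_P(\gamma)\ge0$ for every defect $\gamma$ of $W$, and
$\theta_{P^\omega}(\gamma)\ge0$ for every defect $\gamma$ of $W^\omega$.
\end{enumerate}
\end{theorem}


\section{Proofs of Proposition~\ref{FROB} and Theorem~\ref{LOOP}}\label{S6}

\subsection{}
We shall play an upper bound on the size of certain Jordan blocks against a lower
bound. The upper bound holds in any characteristic. It comes from counting degrees in
iterated residues, in the spirit of the shuffle algebra description of simple modules
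in \cite{Ne}.

\begin{lemma}\label{UPPER}
Let $\s$ be an ordering of $\gamma$, and $n=|\gamma|$. In any simple module $V(P)$,
we have $F_\s(f)\,u=0$ whenever $\ord f>\theta_P(\gamma)+n^2$.
\end{lemma}

\proof
We argue by induction on $n$. For $n=0$, $f$ is a constant of positive order, so
$f=0$. For $n\ge1$, it is enough to show that $F_\s(f)\,u$ is killed by every
$x^+_{j,b}(f')$. By (\ref{REL1}) and (\ref{REL2}),
\[
x^+_{j,b}(f')\,F_\s(f)\,u=\frac1{v^{-1}-v}\sum_kF_{\s_k}(f_k)\,u .
\]
Here $k$ runs over the indices with $(i_k,a_k)=(j,b)$, the sequence $\s_k$ is obtained
from $\s$ by deleting its $k$th term, and
\[
f_k=\Res_{x_k=b}\ f'(x_k)\,f\ \Psi_j^P(x_k)\prod_{l>k}g_{j\,i_l}(x_k,x_l)\ \frac{dx_k}{x_k}.
\]
In this formula each $g_{j\,i_l}(x_k,x_l)$ is expanded as a power series in $\xi_l$,
whose coefficients are Laurent series in $\xi_k$. Its denominator is either a unit or
a linear form in $\xi_k$ and $\xi_l$. So all its monomials have total degree at least
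$-1$. The factor $\Psi^P_j(x_k)$ has order $-\theta_P(j,b)$, and taking the residue
raises the total degree by $1$. Let $\gamma'$ be $\gamma$ with one copy of $(j,b)$
removed. Then
\[
\ord f_k\ \ge\ \ord f-\theta_P(j,b)-(n-1)+1\ >\ \theta_P(\gamma')+(n-1)^2 ,
\]
and $F_{\s_k}(f_k)\,u=0$ by induction.
\cqfd

\subsection{}
{\bf Proof of Proposition~\ref{FROB}~(i).\ }
The lower bound comes from a cyclic grading. Such gradings appear in \cite{CG}, in
characteristic $0$, for Drinfeld polynomials which are polynomials in $z^e$. The point
here is that in characteristic $p$ every $P^e$ is of that form.

The functions $\Psi^{P^e}_i(z)=\Psi_i^P(z)^e$ depend only on $z^e$. Hence
$\psi^\pm_{i,\pm r}u=0$ unless $e$ divides $r$. The Verma module with this highest
weight is therefore graded by the loop degree modulo $e$, with $u$ in degree $0$. Its
maximal submodule consists of the vectors which no monomial in the $x^+_{i,r}$ sends to
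a vector with non-zero component on $u$. This submodule is graded. So $V$ is
$\Z/e\Z$-graded.

Since $(\psi^+_{i,r}-\mu)^e=(\psi^+_{i,r})^e-\mu^e$ for $\mu\in\kk$, the operator
$\psi^+_{i,r}$ has the same generalized eigenspaces as its $e$th power, which has
degree $0$. Therefore each $V_\gamma$ is a graded subspace.

The automorphism $\sigma$ of \ref{DEFU} preserves the annihilator of $u$. So there is
an invertible operator $A$ on $V$ with $A(xu)=\sigma(x)u$ for $x\in U$. Explicitly,
\[
A\,F_\s(f)\,u=F_\s(x_1\cdots x_n\,f)\,u .
\]
On the vectors of depth $n$, the operator $A$ is homogeneous of degree $-n$.

Let now $\gamma$ be a defect with $0<n=|\gamma|\le D$. Put
$\lambda=\prod_{(i,a)\in\gamma}a$ and $d=n^2+1$. Choose a non-zero homogeneous vector
$w\in V_\gamma$. Since $nd<e$, the vectors $w,Aw,\ldots,A^dw$ have pairwise distinct
degrees modulo $e$. As $A^dw\ne0$, it follows that $(A-\lambda)^dw\ne0$.

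On the other hand, $(x_1\cdots x_n-\lambda)^d$ has order at least $d$. We have
$\theta_{P^e}=e\,\theta_P$. If $\theta_P(\gamma)\le0$, Lemma~\ref{UPPER} would give
$(A-\lambda)^dV_\gamma=0$. Hence $\theta_P(\gamma)>0$.
\cqfd

\subsection{}
{\bf Proof of Proposition~\ref{FROB}~(ii).\ }
Let $\s$ be an ordering of a multiset $\gamma$ with $n=|\gamma|\le D$. Put
$\varepsilon=\zeta-1$ and
\[
\tau=\prod_{k=1}^n\Psi^P_{i_k}(\zeta x_k)^{-1}\ \in\ \kk(\!(\varepsilon)\!)[[\xi_1,\ldots,\xi_n]].
\]
The $k$th factor is $\bigl(a_k\varepsilon+(1+\varepsilon)\xi_k\bigr)^{\theta_P(i_k,a_k)}$
times a power series in $\varepsilon$ and $\xi_k$. So every monomial of $\tau$ has total
degree at least $\theta_P(\gamma)$ in $\varepsilon,\xi_1,\ldots,\xi_n$. In other words,
\[
\tau=\sum_{j\in\Z}\tau_j\,\varepsilon^j,\qquad
\tau_j\in\kk[[\xi_1,\ldots,\xi_n]],\qquad\ord\tau_j\ge\theta_P(\gamma)-j .
\]
By Lemma~\ref{TFORM}, and because $e$ is a power of the characteristic,
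\[
T_{V,V}(\zeta)\,F_\s(f)\,u=F_\s(f\tau^e)\,u=\sum_j\varepsilon^{ej}\,F_\s(f\tau_j^e)\,u .
\]
For $j<0$ we have
$\ord\tau_j^e\ge e\,\theta_P(\gamma)+e>\theta_{P^e}(\gamma)+n^2$. The corresponding terms
vanish by Lemma~\ref{UPPER}. Thus $T_{V,V}(\zeta)$ is regular in depth $\le D$, and so is
$R_{V,V}(\zeta)$ by Lemma~\ref{POLE}. By part (i) and Proposition~\ref{SING}~(ii),
$R_{V,V}(1)$ is the identity there.
\cqfd

\subsection{}
{\bf Proof of Theorem~\ref{LOOP}.\ }
Write $r=r_{W,V}$. By Propositions~\ref{FROB} and \ref{TRUNC}, the image $H$ of $r$ is
simple and is isomorphic to the head of $W\otimes V$.

By Lemma~\ref{TFORM}, $T_{W,V}(\zeta)$ is the $e$th power of $T_{W,V(P)}(\zeta)$. On
$W_\gamma$ the latter is a scalar plus a nilpotent operator. Since $e\ge\dim W$, the
operator $T_{W,V}(\zeta)$ acts on $W_\gamma$ as a scalar, with a zero of order
$e\,\theta_P(\gamma)$. Let $\Gamma$ be the set of defects of $W$ at which $\theta_P$ is
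minimal. By Lemma~\ref{POLE}, $\pr\circ r\circ\iota$ is a non-zero scalar on $W_\gamma$
for $\gamma\in\Gamma$, and is zero on the other $W_\gamma$.

The space $r(\iota(W))$ is non-zero and stable under the $x^+_{i,r}$. So it contains the
highest weight vector of $H$. This vector comes from some $W_{\gamma_0}$, and
$\gamma_0\in\Gamma$ by Lemma~\ref{GEN}~(ii). Moreover $r\circ\iota$ embeds
$\bigoplus_{\gamma\in\Gamma}W_\gamma$ in $H$. Hence $\dim W_{\gamma_0}=1$, and
$|\gamma|>|\gamma_0|$ for every other $\gamma\in\Gamma$. The eigenvalues in (ii) are now
given by (\ref{EIG}).

Suppose that $\gamma_0=\gamma'+\gamma''$, where $\gamma'$ is a defect of $W$ and
$\gamma''$ is a non-empty defect of $V$. Then $|\gamma''|\le h(W)$, so
$\theta_P(\gamma'')>0$ by Proposition~\ref{FROB}~(i). This gives
$\theta_P(\gamma')<\theta_P(\gamma_0)$, which is impossible. By (\ref{MULT}),
$(W\otimes V)_{\gamma_0}$ is one-dimensional. So $H$ occurs once in $W\otimes V$.

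By \ref{DUAL}, the hypotheses of the theorem are preserved by $\omega$, by duality and by
its inverse. Applying these to what we have just proved, we obtain all of (i). As $H$ is a
simple submodule of $V\otimes W$, it is the socle. This completes (ii).

It remains to prove (iii). If (a) holds, then $W\otimes V$ has the composition factor
$V(P^eQ)\simeq V\otimes W$, and (b) follows by comparing dimensions. In that case
$\gamma_0$ is empty, so the minimum of $\theta_P$ on the defects of $W$ is $0$. The same
applies after twisting by $\omega$, which gives (c).

If (b) holds, the socle and the head of $V\otimes W$ are both isomorphic to $H$. If (c)
holds, the first half of (c) and part (ii) show that the socle of $V\otimes W$ is
$V(P^eQ)$. The second half shows that the head of
$(V\otimes W)^\omega\simeq W^\omega\otimes V^\omega$ is $V(P^eQ)^\omega$. So in both cases
$V\otimes W$ has a simple socle isomorphic to its head and of multiplicity one. Such a
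module is simple.
\cqfd


\section{Irreducibility of induction products}\label{S7}

\subsection{}\label{SW}
Let $\DD$ be the Schur-Weyl functor from $\HH_m$-modules to $U$-modules \cite{CP1}. We
normalize it so that a segment of length $j<N$ is sent to a $j$th fundamental module. It is
exact and turns induction products into tensor products. For $N>m$ it is an equivalence onto
a category of $U$-modules closed under subquotients. The construction uses only Schur-Weyl
duality for the semisimple algebra $H_m$, and so it is available over $\kk$.

Let $P_\m$ be the product of the labels of the fundamental modules attached to the segments
of $\m$. If all these segments have length less than $N$, then
\[
\DD(L_\m)\simeq V(P_\m).
\]
For $N>\deg\m$ this holds because $\DD(L_\m)$ is simple and contains the highest weight of
$\DD(M_\m)$. For smaller $N$, start from some $N'>\deg\m$. The module for $N$ is the sum of
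those weight spaces of the module for $N'$ whose weights involve only the first $N$
coordinates. This sum is generated by $u$ under the $x^-_{i,r}$ with $i<N$, and it has no
other singular vector. So it is simple.

From now on $N=|I|+1$. The composition factors of a product of modules supported on $I$ are
again supported on $I$. Hence $\DD$ sends them to non-zero simple modules, and sends
non-isomorphic ones to non-isomorphic ones.

\subsection{}
{\bf Proof of Theorem~\ref{MAIN1}.\ }
Put $d=\deg\n$, $W=\DD(L_\n)$ and $V=\DD(L_{e\m})=V(P_\m^{\,e})$. The module $W$ is a
subquotient of a tensor product of $d$ vector representations. So $\dim W\le N^d$ and
$h(W)\le Nd$, and Theorem~\ref{LOOP} applies with $D=2N^{d+1}$.

By \ref{SW}, the functor $\DD$ preserves the composition multiplicities of our induction
products. It also sends a semisimple submodule or quotient to a semisimple submodule or
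quotient of the same length. So (i) follows from Theorem~\ref{LOOP}~(i).

If the two products are isomorphic, they are simple by Theorem~\ref{LOOP}~(iii). If they are
simple, they are isomorphic because the Grothendieck ring is commutative. This proves (ii).

Finally, $\theta_{P_\m}(\gamma)$ and $\theta_{P_\m^\omega}(\gamma)$ are linear in $\m$. The
character of $L_\n$ determines its expansion on the basis $\{[M_{\n'}]\}$, hence the defects of
$W$ and $W^\omega$ by (\ref{MULT}). Thus (iii) is condition (c) of Theorem~\ref{LOOP}.
\cqfd

\subsection{}
{\bf Proof of Theorem~\ref{MAIN2}.\ }
If the whole product is simple, so is every partial product, since induction is exact and the
Grothendieck ring is commutative. Conversely, suppose that all products of two factors are
simple, and put $V_j=\DD(L_{e_j\m_j})$. By induction on $r$, the module
$W=V_1\otimes\cdots\otimes V_{r-1}$ is simple.

The hypothesis on $e_r$ allows us to apply Theorem~\ref{LOOP} to $V_r$ together with $W$, and
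also together with any $V_j$ for $j<r$. Condition (c) holds for each of these $V_j$. By
(\ref{MULT}), the defects of $W$ are sums of defects of the $V_j$, and likewise for $W^\omega$.
So (c) holds for $W$, and $W\otimes V_r$ is simple. Its label is the product of the labels of
the $V_j$.
\cqfd

\subsection{}
For Theorem~\ref{MAIN3} we need to know that in characteristic $0$ the defects excluded by
Proposition~\ref{FROB}~(i) do occur.

\begin{proposition}\label{CHAR0}
Let $\kk=\C$ and $V=V(P)$. Suppose that $R_{V,V}(\zeta)$ is regular and that $V\otimes V$ is not
simple. Then $V$ has a non-empty defect $\gamma$ with $\theta_P(\gamma)=0$. If $|\gamma|$ is
minimal for this property, then
\[
0<\dim V(P^a)_\gamma\le\dim V_\gamma\qquad\mbox{for all } a\ge1 .
\]
\end{proposition}

\proof
By Proposition~\ref{TRUNC} with $W=V$, the operator $R_{V,V}(1)$ is not the identity. So $\gamma$
exists by Proposition~\ref{SING}~(ii). By Lemma~\ref{TFORM}, $\theta_P$ is non-negative on all
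defects of $V$, and $T=T_{V,V}(1)$ is invertible on $V_\gamma$. By minimality, $\gamma$ is not a
sum of two or more non-empty defects of $V$. Hence (\ref{MULT}) gives
$\dim(V^{\otimes j})_\gamma=j\dim V_\gamma$.

Put $Y=(V^{\otimes a})_\gamma$, and filter it by the subspaces
\[
Y_j=(V^{\otimes j})_\gamma\otimes u^{\otimes(a-j)},\qquad 0=Y_0\subset Y_1\subset\cdots\subset Y_a=Y .
\]
Let $\pi_j:Y_j\to V_\gamma$ take the component along
$u^{\otimes(j-1)}\otimes V\otimes u^{\otimes(a-j)}$. By \ref{COPROD} it is onto. It kills
$Y_{j-1}$, so its kernel is $Y_{j-1}$ by counting dimensions.

The operators $R_{V,V}(1)$ define an action of $\SG_a$ on $V^{\otimes a}$ which commutes with $U$
and fixes $u^{\otimes a}$. Let $s_j$ be the $j$th simple transposition. For $j<a$ and $y\in Y_j$
we have $s_jy\in Y_{j+1}$ and
\[
\pi_{j+1}(s_jy)=T\,\pi_j(y).
\]
If $y$ is invariant, the left-hand side is zero, so $y\in Y_{j-1}$. It follows that $\pi_a$ is
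injective on the space of invariants $Y^{\SG_a}$.

On the other hand, $Y'=Y\cap Uu^{\otimes a}$ consists of invariants. It is mapped onto $V_\gamma$
by $\pi_a$, because $\pr$ commutes with the $x^-_{i,r}$. Therefore $Y'=Y^{\SG_a}$, and this space
has dimension $\dim V_\gamma$. As $V(P^a)$ is the simple quotient of $Uu^{\otimes a}$, the upper
bound follows.

Choose a non-zero $w\in V_\gamma$ and a polynomial $x$ in the $x^+_{i,r}$ with $xw=u$. Let
$\varphi(y)$ be the coefficient of $u^{\otimes a}$ in $xy$. The linear form $\varphi$ is
$\SG_a$-invariant, and $\varphi(w\otimes u^{\otimes(a-1)})=1$. Averaging over $\SG_a$, which is
possible over $\C$, shows that $\varphi$ is not zero on $Y'$. So $Y'$ is not contained in the
maximal submodule of $Uu^{\otimes a}$, and $V(P^a)_\gamma\ne0$.
\cqfd

\subsection{}
{\bf Proof of Theorem~\ref{MAIN3}.\ }
(i) For all but finitely many $p$, both $L_\m$ and $L_{2\m}$ are irreducible modulo $p$. For such
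$p$, comparing characters shows that $L_\m$ is real in characteristic $p$. Over any field, all
induction powers of a real module are simple \cite{KKKO}. So $L_{a\m}$ is the $a$th power of $L_\m$
in both characteristics, and its character is the same in both.

(ii) Choose $I$ containing the support of $\m$, and let $V=V(P_\m)$ over $\C$. The functor $\DD$
sends the leading term of the intertwining operator to a multiple of $r_{V,V}$. So $r_{V,V}$ is
invertible. In particular it does not kill $u\otimes u$, which means that $R_{V,V}(\zeta)$ is
regular. Let $\gamma$ be given by Proposition~\ref{CHAR0}, and put
\[
c=|\gamma|\,(|\gamma|^2+1).
\]

We may normalize $\DD$ so that all spectral parameters are powers of $v$. Then $\gamma$ makes sense
over any $\kk$. The dimensions of the spaces $\DD(M_\n)_\gamma$ do not depend on $\kk$. By
\ref{CHAR}, $\dim\DD(L)_\gamma$ is therefore given by one and the same linear function of the
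character of $L$ over all fields.

Let $e>c$ be a power of $p$. Over $\C$ we have $\DD(L_{e\m})_\gamma\ne0$ by
Proposition~\ref{CHAR0}. In characteristic $p$ we have $\DD(L_{e\m})_\gamma=0$ by
Proposition~\ref{FROB}~(i). So the two characters of $L_{e\m}$ differ.
\cqfd

\begin{example}\label{EX2}{\rm
Take $\m$ as in Example~\ref{EX1}, with $I=[1,5]$, $P=P_\m$ and $V=V(P)$. The highest weights of
$\DD(L_{2\m})$ and $\DD(L_{\m'})$ are $(8,6,2,0,0,0)$ and $(6,6,2,2,0,0)$. So over $\C$ the module
$V\otimes V$ has a singular vector of depth $6$, and $|\gamma|\le6$ by Proposition~\ref{SING}~(i).
Hence $L_{e\m}$ is reducible modulo $p$ for every prime power $e=p^r>222$.

Over $\C$, Proposition~\ref{CHAR0} and (\ref{MULT}) give, for every $e\ge1$,
\[
\dim\bigl(V(P^e)\otimes V\bigr)_\gamma>\dim V_\gamma\ge\dim V(P^{e+1})_\gamma .
\]
So $L_{e\m}\odot L_\m$ is never simple over $\C$. It is nevertheless isomorphic to
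$L_\m\odot L_{e\m}$, since $V(P^e)$ is a subquotient of $V^{\otimes e}$ and $R_{V,V}(1)$ is
invertible.

Now let $p$ be such that $L_\m$ is irreducible modulo $p$. Over $\C$ the $R$-matrices of
$V\otimes V$ and $V^\omega\otimes V^\omega$ are regular. By Lemma~\ref{TFORM}, condition (c) of
Theorem~\ref{LOOP} holds for $W=V$. Therefore, in characteristic $p$,
\[
L_{e\m}\odot L_\m\simeq L_{(e+1)\m}
\]
for every power $e\ge e_0(8)$ of $p$.
}\finex
\end{example}


\end{document}
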